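\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\E{\mathcal E}
\def\U{\mathcal U}
\def\V{\mathcal V}
\def\eps{\epsilon}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\HH}{\widetilde{\mathbb H}}
\renewcommand{\L}{\mathscr{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Optimal growth of Sobolev norms by plane rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Thomann's theorem on the optimal growth of Sobolev norms for linear Schr\"odinger operators. The perturbation has rank at most two, and the flow is an explicit product of plane rotations. One Sobolev index in the original statement has to be corrected by a factor two, and we show that no smaller correction is possible.
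\end{abstract}

\maketitle

\section{Introduction and main result}

This note gives a short, self-contained construction of a small, bounded, time-dependent perturbation of a power of the harmonic oscillator, under which Sobolev norms grow at the largest possible polynomial rate. At each time the perturbation couples only two eigenfunctions, so that everything reduces to computations with $2\times2$ matrices. \medskip

Maspero and Robert \cite[Theorem 1.5]{MasRo} bounded the growth of Sobolev norms for abstract Schr\"odinger equations, in terms of the order $\tau<1$ of a commutator. Thomann \cite[Theorem 1.2]{Tho} showed that their exponent is attained for every $0\leq\tau<1$. His theorem is the one we reprove. \medskip

We work in the framework of \cite{Tho}. The Bargmann-Fock space $\E$ is the closed subspace of $L^2(\C)$ with orthonormal basis
$$\phi_n(z)=\frac{z^n}{\sqrt{\pi n!}}e^{-\frac{|z|^2}2},\qquad n\geq0,$$
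and the harmonic oscillator $H=-4\partial_z\partial_{\overline z}+|z|^2$ acts by $H\phi_n=2(n+1)\phi_n$. Fix $0\leq\tau<1$ and put
$$\rho=\frac1{2(1-\tau)},\qquad \Ht=(H+1)^\rho,\qquad\text{so that}\quad \Ht\phi_n=(2n+3)^\rho\phi_n.$$
For $s\in\R$, let $\HH^s$ be the space of series $u=\sum_{n\geq0}c_n\phi_n$ such that
$$\|u\|_s^2:=\|\Ht^{s/2}u\|^2_{L^2(\C)}=\sum_{n\geq0}(2n+3)^{\rho s}|c_n|^2<\infty .$$
In particular $\HH^0=\E$. We write $\mathcal C_b^\ell$ for the $\mathcal C^\ell$ maps whose derivatives of order $0,\dots,\ell$ are bounded, and $\mathcal C_b=\mathcal C_b^0$. Spaces of operators carry the norm topology. The admissible perturbations are the following.

\begin{assumption}\label{ass}
The family of operators $(\L(t))_{t\in\R}$ satisfies, for every $s\geq0$:
\begin{enumerate}[$(i)$]
\item $\L\in\mathcal C_b\big(\R;\mathcal L(\HH^s)\big)$;
\item each $\L(t)$ is symmetric on $\HH^0$;
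\item $[\L,\Ht]\Ht^{-\tau}\in\mathcal C_b\big(\R;\mathcal L(\HH^s)\big)$;
\item $\L\in\mathcal C^\ell_b\big(\R;\mathcal L(\HH^s;\HH^{s-2\ell\tau})\big)$ for every $\ell\in\N$.
\end{enumerate}
\end{assumption}

Item $(iv)$ says that $\partial_t^\ell\L$ has the order of $\Ht^{\ell\tau}$. In \cite{Tho} it is printed with $s-\ell\tau$ in place of $s-2\ell\tau$. This is a slip of normalization: in \cite[Section 4.3]{Tho}, $(iv)$ is deduced from $(iii)$, and $\Ht^\tau$ maps $\HH^s$ onto $\HH^{s-2\tau}$, so that argument gives the index written here. The two versions agree for $\tau=0$. For $\tau>0$, we prove in Appendix~\ref{app} that the theorem below is false with the printed index, and indeed with any loss smaller than $2\ell\tau$. \medskip

We study the Cauchy problem
\begin{equation}\label{eq}
i\partial_tu=\big(\Ht+\L(t)\big)u,\qquad u(t_0)=u_0\in\HH^s,
\end{equation}
where the equation holds in $\HH^{s-2}$ or, equivalently, coefficient by coefficient.

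\begin{thm}[Thomann]\label{main}
Let $0\leq\tau<1$ and $\eps>0$. There is a family $(\L(t))_{t\in\R}$ satisfying Assumption~\ref{ass} such that the following holds for all $s\geq0$ and $t_0\in\R$.
\begin{enumerate}[$(i)$]
\item The perturbation is small: $\sup_{t\in\R}\|\L(t)\|_{\mathcal L(\HH^s)}\leq C_s\eps$.
\item For each $u_0\in\HH^s$, problem \eqref{eq} has exactly one solution $u(t)=\U(t,t_0)u_0$ in $\mathcal C(\R;\HH^s)$. The operators $\U(t,t_0)$ are unitary on $\HH^0$, and
$$\U(t_2,t_1)\U(t_1,t_0)=\U(t_2,t_0),\qquad \U(t,t)=\mathrm{Id},\qquad t,t_1,t_2\in\R.$$
\item For all $u_0\in\HH^s$ and $t\in\R$,
$$\|\U(t,t_0)u_0\|_s\leq C_s\|u_0\|_s\la\eps(t-t_0)\ra^{\frac s{2(1-\tau)}}.$$
\item There is a nonzero $u_0\in\bigcap_{k\geq1}\HH^k$, independent of $s$, such that for all $t\in\R$
$$\|\U(t,t_0)u_0\|_s\geq c\|u_0\|_s\la\eps(t-t_0)\ra^{\frac s{2(1-\tau)}}.$$
\end{enumerate}
\end{thm}

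Here $\la x\ra=(1+x^2)^{1/2}$, and $C_s$ depends only on $s$ and $\tau$. For $t_0=0$, the normalization used in \cite{Tho}, we obtain $u_0=\phi_0$ and $c=3^{-\rho s/2}$. For other initial times $c>0$ also depends on $\eps t_0$; if $t_0$ is prescribed in advance, replacing $\L(t)$ by $\L(t-t_0)$ removes this dependence. \medskip

The idea is as follows. Assumption~\ref{ass} allows a resonant coupling of size $\eps$ between two eigenvalues of size $\lambda$ at distance $O(\lambda^\tau)$. Whatever the value of $\tau$, this is the spacing of the eigenvalues attached to
$$\phi_0,\ \phi_1,\ \phi_4,\ \phi_9,\ \dots,\ \phi_{k^2},\ \dots$$
We therefore rotate each of these functions onto the next one, in a time $1/\eps$. At time $t$ the solution has reached the mode $n\approx(\eps t)^2$, which gives $(iv)$. A product of such quarter turns merely permutes the basis up to signs, which gives $(iii)$. \medskip

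The proof in \cite{Tho} rests on the traveling waves of a nonlinear system of Lowest Landau Level equations and a moment identity, both from \cite{ST}. It also uses weighted estimates in $\E$ from \cite{GGT}, interpolation, and the Weyl-H\"ormander calculus. None of these is needed here, nor are the results of \cite{MasRo}. On the other hand, Thomann's operator is built from a real potential, and ours is not. This feature is not part of Theorem~\ref{main}, but it is the point of the results on the Lowest Landau Level equation in \cite[Section 2]{Tho}, which we do not address. \medskip

We conclude with earlier work and the origin of our ingredients. The case $\tau=0$ goes back to Delort \cite{Delort}, and an unbounded perturbation with $\tau=1/2$ appears in \cite[Appendix A]{BGMR}. Maspero \cite{Mas} gave a short proof of Delort's result, by conjugating with the free flow an operator which couples all pairs of consecutive Hermite functions. We borrow this conjugation, which is also used in \cite{Tho}. Switching on one resonant coupling at a time, so as to obtain a sequence of explicit finite-dimensional systems, is the method of Chabert \cite{Cha}, who was inspired by \cite{CKSTT} and obtained logarithmic growth on the torus. The resonant exchange of two levels is the classical $\pi$-pulse of quantum control (see e.g.\ \cite{Chambrion}), and energy growth through permutations of eigenmodes is discussed in \cite{DJT}. Our contribution is the observation that such exchanges, performed along the squares, prove the whole of Theorem~\ref{main}. For other mechanisms of growth, see \cite{Bou,FR,Mas2,LZ}. \medskip

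Section~\ref{S2} solves a model equation, from which Theorem~\ref{main} is deduced in Section~\ref{S3}. Appendix~\ref{app} is not used in the proof.

\section{The model equation}\label{S2}

\subsection{Some notations}
Let $w(x)=(2x^2+3)^{1/2}$, so that $\|\phi_n\|_s=w(\sqrt n)^{\rho s}$. Since $|w'|\leq\sqrt2\leq w$, we have
\begin{equation}\label{w}
w(y)\leq(1+|x-y|)\,w(x),\qquad x,y\in\R.
\end{equation}
For $k\in\Z$ we set
$$e_k=\phi_{k^2},\qquad E_k=\operatorname{span}(e_k,e_{k+1}).$$
Negative indices will serve for negative times. Although $e_{-k}=e_k$, each pair $(e_k,e_{k+1})$ is orthonormal. By \eqref{w}, the ratio $w(k+1)/w(k)$ lies in $[1/2,2]$, hence
\begin{equation}\label{plane}
2^{-\rho|s|}w(k)^{\rho s}\|u\|_0\leq\|u\|_s\leq2^{\rho|s|}w(k)^{\rho s}\|u\|_0,\qquad u\in E_k,\quad s\in\R.
\end{equation}
Define $J_k$ by
$$J_ke_k=e_{k+1},\qquad J_ke_{k+1}=-e_k,\qquad J_k\phi_n=0\quad\text{if }\phi_n\notin E_k.$$
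Then $\exp(\alpha J_k)$ rotates $E_k$ by the angle $\alpha$ and fixes the other $\phi_n$.

\subsection{The flow and its Sobolev norms}
Fix a smooth function $\theta:[0,1]\to\R$, equal to $0$ near $0$ and to $\pi/2$ near $1$. The model equation is
\begin{equation}\label{model}
\partial_tv=A(t)v,\qquad\text{where}\quad A(t)=\theta'(t-k)J_k\quad\text{for }t\in[k,k+1],\ k\in\Z.
\end{equation}

\begin{prop}\label{prop}
Let $s\geq0$, $t_0\in\R$ and $v_0\in\HH^s$. Equation \eqref{model} has exactly one solution $v(t)=\V(t,t_0)v_0$ in $\mathcal C(\R;\HH^s)$ with $v(t_0)=v_0$. The operators $\V(t,t_0)$ are unitary on $\HH^0$, and for all $t\in\R$
\begin{align}
\|\V(t,t_0)\|_{\mathcal L(\HH^s)}&\leq16^{\rho s}(1+|t-t_0|)^{\rho s},\label{up}\\
\|\V(t,0)\phi_0\|_s&\geq\la t\ra^{\rho s}.\label{low}
\end{align}
\end{prop}

\begin{proof}
On $[k,k+1]$, equation \eqref{model} is a linear differential equation in the plane $E_k$, the other coefficients being constant. Its flow is the rotation
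$$\V(t,t')=\exp\Big(\big(\theta(t-k)-\theta(t'-k)\big)J_k\Big),\qquad t,t'\in[k,k+1].$$
Composing these rotations gives existence, uniqueness and unitarity. \medskip

\emph{Upper bound.} Cut the interval between $t_0$ and $t$ at the integers. This gives $\V(t,t_0)=R'PR$, where $R$ and $R'$ are rotations as above (possibly the identity), and $P$ is a product of $m\leq|t-t_0|$ quarter turns $\exp(\pm\frac\pi2J_k)$. The $\phi_n$ are orthogonal in $\HH^s$, so \eqref{plane} shows that $R$ and $R'$ have norm at most $4^{\rho s}$ on $\HH^s$.

Up to signs, a quarter turn exchanges $\phi_{k^2}$ with $\phi_{(k+1)^2}$ and fixes the other $\phi_n$. Hence $P\phi_n=\pm\phi_{\sigma(n)}$, where $\sigma$ is a permutation of $\N$ such that $|\sqrt{\sigma(n)}-\sqrt n|\leq m$. By \eqref{w},
$$\|P\|_{\mathcal L(\HH^s)}=\sup_{n\geq0}\bigg(\frac{w(\sqrt{\sigma(n)})}{w(\sqrt n)}\bigg)^{\rho s}\leq(1+m)^{\rho s},$$
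and \eqref{up} follows. \medskip

\emph{Lower bound.} The solution with $v(0)=e_0=\phi_0$ is
\begin{equation}\label{sol}
v(t)=\cos\big(\theta(t-k)\big)e_k+\sin\big(\theta(t-k)\big)e_{k+1},\qquad t\in[k,k+1],\ k\in\Z.
\end{equation}
For such $t$ and for $j\in\{k,k+1\}$, we have $1+t^2\leq1+(|j|+1)^2\leq w(j)^2$. Thus $\|e_j\|_s\geq\la t\ra^{\rho s}$ for both values of $j$, and \eqref{low} follows by orthogonality.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{S3}

In this section the constants may depend on $\tau$, but not on $k$, $t$ or $\eps$.

\subsection{Definition of the perturbation}
We set
\begin{equation}\label{defL}
\L(t)=i\eps\,e^{-it\Ht}A(\eps t)\,e^{it\Ht}.
\end{equation}
Since $\Ht e_k=w(k)^{2\rho}e_k$, the difference of the eigenvalues of $\Ht$ on $E_k$ is $\omega_k=w(k+1)^{2\rho}-w(k)^{2\rho}$. As $2\rho-1=2\rho\tau\geq0$, the mean value theorem and \eqref{w} give
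\begin{equation}\label{gap}
|\omega_k|\leq Cw(k)^{2\rho-1}=Cw(k)^{2\rho\tau}.
\end{equation}
Say that an operator \emph{acts in $E_k$} if it preserves $E_k$ and vanishes on every $\phi_n\notin E_k$. For $\eps t\in[k,k+1]$, the operator $\L(t)$ acts in $E_k$, and its matrix in the basis $(e_k,e_{k+1})$ is
\begin{equation}\label{mat}
\begin{pmatrix}0&\overline{a_k(t)}\\ a_k(t)&0\end{pmatrix},\qquad a_k(t)=i\eps\,\theta'(\eps t-k)\,e^{-i\omega_kt}.
\end{equation}

\subsection{Verification of Assumption~\ref{ass}}
The matrix \eqref{mat} is Hermitian, which is item $(ii)$. It is smooth in $t$, and it vanishes when $\eps t$ is close to an integer. Hence $\L$ and $[\L,\Ht]\Ht^{-\tau}$ are $\mathcal C^\infty$ with values in $\mathcal L(\HH^s;\HH^{s'})$ for all $s,s'$, and only the uniform bounds remain to be checked.

By \eqref{plane}, if $B$ acts in $E_k$ and its matrix entries have modulus at most $b$, then
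\begin{equation}\label{block}
\|B\|_{\mathcal L(\HH^s;\HH^{s'})}\leq C_{s,s'}\,b\,w(k)^{\rho(s'-s)},\qquad s,s'\in\R.
\end{equation}
The Leibniz rule and \eqref{gap} give
$$|\partial_t^\ell a_k|\leq C_\ell\,\eps(\eps+|\omega_k|)^\ell\leq C'_\ell\,\eps(1+\eps)^\ell w(k)^{2\rho\tau\ell}.$$
Therefore, by \eqref{block},
\begin{equation}\label{der}
\sup_{t\in\R}\|\partial_t^\ell\L(t)\|_{\mathcal L(\HH^s;\HH^{s-2\ell\tau})}\leq C_{s,\ell}\,\eps(1+\eps)^\ell,\qquad\ell\geq0.
\end{equation}
Since the norms $\|\cdot\|_s$ increase with $s$, this proves items $(i)$ and $(iv)$.

Finally, for $\eps t\in[k,k+1]$ the operator $[\L(t),\Ht]\Ht^{-\tau}$ acts in $E_k$. Its diagonal entries vanish, and the other two have modulus $|a_k\omega_k|\,w(j)^{-2\rho\tau}$ with $j\in\{k,k+1\}$. This is at most $C\eps$ by \eqref{gap} and \eqref{w}, so \eqref{block} with $s'=s$ proves item $(iii)$.

\subsection{End of the proof}
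We take the four items of the theorem in turn. \medskip

$(i)$ This is \eqref{der} with $\ell=0$. \medskip

$(ii)$ By \eqref{defL}, the function $u(t)=e^{-it\Ht}v(\eps t)$ satisfies the equation in \eqref{eq} if and only if $v$ satisfies \eqref{model}. Moreover $e^{-it\Ht}$ is a strongly continuous unitary group on each $\HH^s$. Proposition~\ref{prop} thus gives existence, uniqueness and unitarity, with
\begin{equation}\label{UV}
\U(t,t_0)=e^{-it\Ht}\,\V(\eps t,\eps t_0)\,e^{it_0\Ht}.
\end{equation}
Uniqueness implies the composition rule. \medskip

$(iii)$ Combine \eqref{UV} with \eqref{up}, and recall that $\rho s=\frac s{2(1-\tau)}$. \medskip

$(iv)$ Take $u_0=\U(t_0,0)\phi_0$. By \eqref{sol}, it is a nonzero combination of at most two of the $\phi_n$. By \eqref{UV} and \eqref{low},
$$\|\U(t,t_0)u_0\|_s=\|\V(\eps t,0)\phi_0\|_s\geq\la\eps t\ra^{\rho s},\qquad t\in\R.$$
For $t_0=0$ this is the claim, with $c=\|\phi_0\|_s^{-1}=3^{-\rho s/2}$. In general we have $\la\eps(t-t_0)\ra\leq\sqrt2\la\eps t_0\ra\la\eps t\ra$, and $\|u_0\|_s\leq C_s\la\eps t_0\ra^{\rho s}$ by $(iii)$. The claim follows with $c=c_s\la\eps t_0\ra^{-2\rho s}$. \qed

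\appendix

\section{On the index in Assumption~\ref{ass}}\label{app}

We show by an energy estimate that, when $\tau>0$, the loss $2\ell\tau$ cannot be reduced for any $\ell\geq1$. The index printed in \cite{Tho} corresponds to $\kappa=\tau$ below.

\begin{prop}
Let $0<\tau<1$ and let $\L$ satisfy Assumption~\ref{ass}. Suppose that for some $\ell\geq1$ and some $0\leq\kappa<2\tau$,
$$\sup_{t\in\R}\|\partial_t^\ell\L(t)\|_{\mathcal L(\HH^{\ell\kappa};\HH^0)}<\infty.$$
Then every solution $u\in\mathcal C(\R;\HH^2)$ of \eqref{eq} satisfies $\|u(t)\|_1=o(|t|^\rho)$ as $|t|\to\infty$. In particular, the conclusion of Theorem~\ref{main} fails for $\L$.
\end{prop}

\begin{proof}
Fix $\kappa<\gamma<2\tau$, and denote by $(\cdot,\cdot)$ the scalar product of $\HH^0$. We first show that, uniformly in $t$,
\begin{equation}\label{form}
\big|(\partial_t\L(t)g,g)\big|\leq C\|g\|^2_{\gamma/2},\qquad g\in\HH^2.
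\end{equation}
Write $g=\sum_{j\geq0}g_j$, where $g_j$ is the spectral projection of $g$ on $\{2^j\leq\Ht<2^{j+1}\}$. For $j\leq m$, the $\mathcal C^\ell$ function $f(t)=(\L(t)g_j,g_m)$ satisfies
$$\|f\|_\infty\leq C\|g_j\|_0\|g_m\|_0,\qquad\|f^{(\ell)}\|_\infty\leq C2^{j\ell\kappa/2}\|g_j\|_0\|g_m\|_0.$$
The Landau-Kolmogorov inequality \cite{Kol} states that $\|f'\|_\infty\leq C_\ell\|f\|_\infty^{1-1/\ell}\|f^{(\ell)}\|_\infty^{1/\ell}$ whenever $f$ and $f^{(\ell)}$ are bounded on $\R$ (for $\ell=1$ it is trivial). Since $j\leq m$ and $\|g_j\|_0\leq2^{-j\gamma/4}\|g\|_{\gamma/2}$, it gives
$$\big|(\partial_t\L(t)g_j,g_m)\big|\leq C2^{j\kappa/2}\|g_j\|_0\|g_m\|_0\leq C2^{-(j+m)(\gamma-\kappa)/4}\|g\|^2_{\gamma/2}.$$
By symmetry of $\L(t)$, the last bound also holds for $j>m$. Summing over $j$ and $m$ yields \eqref{form}. \medskip

The equation shows that $u\in\mathcal C^1(\R;\HH^0)$ and that $\|u(t)\|_0$ is constant, say equal to $1$. Let $M=\sup_t\|\L(t)\|_{\mathcal L(\HH^0)}$ and
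$$F(t)=\big((\Ht+\L(t))u(t),u(t)\big)+M\geq\|u(t)\|_1^2\geq1.$$
Since $\big((\Ht+\L)u,\partial_tu\big)$ is purely imaginary, we have $F'=\big((\partial_t\L)u,u\big)$. By \eqref{form} and H\"older's inequality (note that $\gamma/2<1$),
$$|F'|\leq C\|u\|^2_{\gamma/2}\leq C\|u\|_1^\gamma\leq CF^{\gamma/2}.$$
Thus $F^{1-\gamma/2}$ grows at most linearly, and $\|u(t)\|_1\leq C\la t\ra^{1/(2-\gamma)}$. The result follows because $1/(2-\gamma)<\rho$.
\end{proof}

\end{document}
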